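\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\spn}[1]{\langle #1 \rangle}
\DeclareMathOperator{\rk}{rk}

\title[Partial toric lifting and the gap between Buchstaber numbers]{Partial toric lifting and the quadratic gap between real and complex Buchstaber numbers}
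\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
    Let $K$ be an $(n-1)$-dimensional simplicial complex with $m$ vertices, and let $H \subset \Z_2^m$ be a subgroup of corank $k$ acting freely on the real moment-angle complex $\R\cZ_K$.
    We prove that $H$ contains a subgroup of corank at most $nk$ in $\Z_2^m$ which is induced by a subtorus acting freely on $\cZ_K$.
    Our main result is that this is optimal up to an absolute constant for all $4 \leq n \leq k$, even for flag polytopal spheres.
    In particular, the largest difference between the real and the complex Buchstaber number of a simple $n$-polytope supporting a small cover has order $n^2$.
    The difference for the real universal complex of rank $n$ has the same order.
    The proof shows that a map from $\Z_2^n$ to $\Z_3^r$ preserving linear independence exists only if $r$ is at least a constant times $n^2$.
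\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $K$ be a simplicial complex of dimension $n-1$ whose vertex set is $[m]=\{1, \ldots, m\}$.
Its \emph{moment-angle complex} and its \emph{real moment-angle complex} are the spaces
$$
    \cZ_K \coloneqq \bigcup_{\sigma \in K} (D^2)^\sigma \times (S^1)^{[m] \setminus \sigma}
    \quad \text{and} \quad
    \R\cZ_K \coloneqq \bigcup_{\sigma \in K} (D^1)^\sigma \times (S^0)^{[m] \setminus \sigma}.
$$
The torus $T^m$ acts on $\cZ_K$ by rotating the coordinates, and its subgroup $\{\pm 1\}^m \cong \Z_2^m$ preserves $\R\cZ_K$.
Throughout, $\Z_p$ stands for $\Z/p\Z$, and logarithms are to base $2$.
The \emph{Buchstaber number} $s(K)$ is the largest dimension of a subtorus of $T^m$ acting freely on $\cZ_K$, and the \emph{real Buchstaber number} $s_\R(K)$ is the largest rank of a subgroup of $\Z_2^m$ acting freely on $\R\cZ_K$; see \cite{BP2002, Erokhovets2014}.
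A freely acting subtorus $T$ \emph{induces} the freely acting subgroup $T \cap \{\pm 1\}^m$, whose rank is $\dim T$.
One has
$$
    s(K) \leq s_\R(K) \leq m-n.
$$
If $K$ is a polytopal sphere, then the quotients by freely acting groups of the extreme rank $m-n$ are the quasitoric manifolds and the small covers over the dual simple polytope \cite{DJ1991}.

L\"u's \emph{toric lifting problem}, recorded in \cite{CP2016}, asks whether each small cover comes from a quasitoric manifold in this way.
Choi, Jang and Vall\'ee \cite{CJV2024} asked more generally whether, for a PL~sphere, each freely acting subgroup is induced by a freely acting subtorus.
They proved that it is when $m \leq n+4$, and further positive results were obtained for $3$-spheres in \cite{CGJL2026}.
Recently, Choi and Jang \cite{CJ2026} gave a negative answer by constructing a polytopal sphere with $s(K) < s_\R(K) = m-n$.
Their argument shows that the two numbers differ by at least one.
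It leaves open whether lifting is always nearly possible, which leads to the following quantitative form of the question.

\begin{problem} \label{problem}
    Suppose that a subgroup $H \subset \Z_2^m$ of rank $m-k$ acts freely on $\R\cZ_K$.
    How large a subgroup of $H$ is induced by a freely acting subtorus?
    How large can $s_\R(K)-s(K)$ be in terms of $n$ and $k$?
\end{problem}

For general complexes, the second question has been studied by means of the \emph{real universal complex} $X(\Z_2^k)$, whose faces are the linearly independent subsets of $\Z_2^k$.
The number
$$
    \Delta_k \coloneqq s_\R(X(\Z_2^k)) - s(X(\Z_2^k))
$$
is the largest value of $s_\R(K)-s(K)$ among all complexes with $s_\R(K) \geq m-k$ \cite{Sun2017}.
Ayzenberg \cite{Ayzenberg2010, Ayzenberg2014} showed that $\Delta_k=0$ for $k \leq 3$ and that $\Delta_4>0$, and Sun \cite{Sun2017} found $\Delta_4=1$.
Improving a bound of Erokhovets \cite{Erokhovets2014}, Shen \cite{Shen2023} proved $\Delta_k \leq 2^{k-2}+1-k$, and also $\Delta_5 \leq 2$.
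Analogues modulo a prime are studied in \cite{BGVV2017, BVV2023}.
To our knowledge, no superlinear lower bound for $\Delta_k$ has been given.

We solve Problem~\ref{problem} up to an absolute constant factor.
The answer is the same for arbitrary complexes as for flag polytopal spheres, where a complex is \emph{flag} if every set of pairwise adjacent vertices is a face.

\begin{restatable}{theorem}{main} \label{thm:main}
    Let $4 \leq n \leq k$.
    \begin{enumerate}
        \item Let $K$ be an $(n-1)$-dimensional simplicial complex on $[m]$.
        Every subgroup of $\Z_2^m$ of rank $m-k$ acting freely on $\R\cZ_K$ contains a subgroup of rank at least $m-nk$ which is induced by a subtorus of $T^m$ acting freely on $\cZ_K$.
        \item There is a flag polytopal $(n-1)$-sphere $K$, on some number $m$ of vertices, such that
        $$
            s_\R(K) = m-k \quad \text{and} \quad s(K) \leq m - 10^{-4}\, nk.
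        $$
    \end{enumerate}
\end{restatable}

Small covers correspond to the case $k=n$.

\begin{corollary} \label{cor:gap}
    Let $n \geq 4$.
    Both $\Delta_n$ and the maximum of $s_\R(K)-s(K)$ over the polytopal $(n-1)$-spheres supporting a small cover lie between $10^{-4}n^2-n$ and $n^2-n$.
    Moreover, every simplicial complex satisfies
    $$
        m-s(K) \leq (m-s_\R(K))^2,
    $$
    and the exponent $2$ cannot be lowered, even for flag polytopal spheres.
\end{corollary}

We have not tried to optimize the constant.
As stated, Theorem~\ref{thm:main}~(2) separates $s(K)$ from $s_\R(K)$ only for $n>10^4$, and our spheres have many vertices.

As in \cite{CJ2026}, the obstruction is visible modulo $3$.
In fact, we compare any two primes.
Let $r_p(K)$ be the least $r$ such that the vertices of $K$ can be labeled by vectors of $\Z_p^r$ which are linearly independent on every face.
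Then $m-r_p(K)$ is the \emph{mod~$p$ Buchstaber number} of \cite{BGVV2017}.

\begin{theorem} \label{thm:primes}
    Let $q$ be a prime and $4 \leq n \leq k$.
    There is a flag polytopal $(n-1)$-sphere $K$ such that $r_q(K)=k$ and
    $$
        r_p(K) \geq \frac{nk \log q}{3000\, (\log p)^2} \quad \text{for every prime } p \neq q.
    $$
\end{theorem}

Part (1) of Theorem~\ref{thm:main} is elementary, and it is proved in Section~\ref{sec:upper}.
The rest of the paper concerns the lower bound.
In Section~\ref{sec:prelim}, we state it for skeleta of universal complexes and collect the linear algebra that we need.
In Section~\ref{sec:spheres}, we pass from such complexes to flag polytopal spheres by adapting known constructions, and in Section~\ref{sec:proof} we deduce the results above.

The essential step is carried out in Section~\ref{sec:universal}.
Given a map $\varphi \colon \Z_2^k \to \Z_3^r$ with $r$ small, we must find independent vectors whose images are dependent.
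The pigeonhole principle provides many tuples with the same sum of images, but their spans may all meet.
We measure this obstruction by a subspace, the \emph{core} of a tuple.
We then overlap several tuples according to a $\{0,1\}$-matrix which is singular modulo $3$ and invertible modulo $2$, so that their sums cancel while their cores stay independent.

\section{The upper bound} \label{sec:upper}
Let $R$ be $\Z$ or $\Z_p$ for a prime $p$.
An \emph{$R^r$-coloring} of $K$ is a map $\lambda \colon [m] \to R^r$ such that, for every face $\sigma$, the family $(\lambda(i))_{i \in \sigma}$ is part of a basis of $R^r$.
For $r=n$, this is a characteristic map.
Let $r(K)$ be the least $r$ for which $K$ has a $\Z^r$-coloring.
Recall that integer vectors are part of a basis of $\Z^r$ if and only if they are linearly independent modulo every prime.
In particular, $r(K) \geq r_p(K)$ for all $p$.

The isotropy groups of the $T^m$-action on $\cZ_K$ are the coordinate subtori $T^\sigma$ with $\sigma \in K$.
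A map $\lambda \colon [m] \to \Z^r$ defines a homomorphism $T^m \to T^r$, which is injective on every such $T^\sigma$ exactly when $\lambda$ is a coloring.
Hence $\lambda$ is a coloring if and only if the kernel of this homomorphism acts freely.
The same holds for $\Z_2^m$ and $\R\cZ_K$.
This gives the well-known formulas
\begin{equation} \label{eq:colorings}
    s(K) = m-r(K) \quad \text{and} \quad s_\R(K) = m-r_2(K);
\end{equation}
see for instance \cite{Ayzenberg2010}.

\begin{theorem} \label{thm:upper}
    Let $4 \leq n \leq k$, and let $\lambda^\R$ be a $\Z_2^k$-coloring of an $(n-1)$-dimensional simplicial complex $K$.
    Then $K$ has a $\Z^r$-coloring with $r \leq nk$ whose first $k$ coordinates reduce to $\lambda^\R$ modulo $2$.
\end{theorem}

\begin{proof}
    For $x \in \Z_2^k$, let $\tilde{x} \in \{0,1\}^k$ be its integer representative.
    For each nonempty face $\sigma$, the matrix with columns $\widetilde{\lambda^\R(i)}$, $i \in \sigma$, has an odd maximal minor.
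    Fix one for each $\sigma$, and let $\Pi$ be the finite set of primes dividing at least one of these minors.

    Every $p \in \Pi$ is odd, so $p^{k-1} \geq 3^{k-1} \geq 2^k$.
    Choose an injection $\iota_p$ from $\Z_2^k$ to the field $\F_{p^{k-1}}$, and put
    $$
        \psi_p(x) = \bigl(1, \iota_p(x), \ldots, \iota_p(x)^{n-1}\bigr) \in \Z_p \times (\F_{p^{k-1}})^{n-1} \cong \Z_p^t,
    $$
    where $t=1+(n-1)(k-1)$.
    By the Vandermonde determinant, the images under $\psi_p$ of at most $n$ distinct elements are linearly independent.
    The Chinese remainder theorem gives a map $\psi \colon \Z_2^k \to \Z^t$ which reduces to $\psi_p$ for every $p \in \Pi$.

    Define $\lambda(i) = (\tilde{x}, \psi(x)) \in \Z^{k+t}$, where $x=\lambda^\R(i)$.
    On each face, these vectors are independent modulo $p \notin \Pi$ because of the first $k$ coordinates, and modulo $p \in \Pi$ because of the last $t$ coordinates.
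    Thus $\lambda$ is a coloring, and $k+t = nk-n+2 \leq nk$.
\end{proof}

For a single prime, a bound of the same order follows from the greedy colorings of skeleta of simplices in \cite[Section~3]{BVV2023}.

\begin{remark} \label{rmk:small}
    If $n \leq 3$, then no additional coordinates are needed, since an odd minor of size at most $3$ of a $\{0,1\}$-matrix is $\pm 1$.
    This is the known equality $s(K)=s_\R(K)$ for $n \leq 3$ \cite{Erokhovets2014}.
\end{remark}

\section{The lower bound: Preliminaries} \label{sec:prelim}

\subsection{Universal complexes}
For a prime $p$, the \emph{universal complex} $X(\Z_p^r)$ has the nonzero vectors of $\Z_p^r$ as vertices and the linearly independent sets as faces.
A simplicial map is \emph{nondegenerate} if it is injective on every face.
Thus a $\Z_p^r$-coloring of $K$ is a nondegenerate map $K \to X(\Z_p^r)$.
The following theorem bounds the rank of a coloring of a skeleton of $X(\Z_q^k)$ in another characteristic.
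Its proof occupies Section~\ref{sec:universal}.

\begin{theorem} \label{thm:universal}
    Let $p$ and $q$ be distinct primes and $4 \leq n \leq k$.
    Suppose that a map $\varphi \colon \Z_q^k \to \Z_p^r$ sends every linearly independent family of at most $n/2$ vectors to a linearly independent family.
    Then
    $$
        r \geq \frac{nk \log q}{3000\, (\log p)^2}.
    $$
\end{theorem}

\subsection{Three facts from linear algebra}
The first fact is the skew form of the two families theorem for subspaces, due to Lov\'asz \cite{Lovasz1977} and Frankl \cite{Frankl1982}.
We recall the proof of the version that we use.

\begin{lemma} \label{lemma:two families}
    Let $E_1, \ldots, E_M$ and $C_1, \ldots, C_M$ be subspaces of a finite-dimensional vector space such that $\dim E_i + \dim C_i \leq \ell$ and $E_i \cap C_i = 0$ for all $i$, and $E_i \cap C_j \neq 0$ for all $i<j$.
    Then $M \leq 2^\ell$.
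\end{lemma}

\begin{proof}
    After extending scalars, we may assume that the field $\F$ is infinite.
    A generic linear map $\pi$ to $\F^\ell$ is injective on every $E_i \oplus C_i$.
    Let $e_i$ and $c_i$ be the exterior products of bases of $\pi(E_i)$ and $\pi(C_i)$, respectively.
    Then $e_i \wedge c_i \neq 0$, and $e_i \wedge c_j = 0$ for $i<j$.
    Hence $c_1, \ldots, c_M$ are linearly independent in the exterior algebra of $\F^\ell$, which has dimension $2^\ell$.
\end{proof}

For a field $\F$ and finite sets $T \subset S$, we regard $\F^T$ as the space of vectors in $\F^S$ supported on $T$.
We write $a|_T$ and $U|_T$ for the coordinate projections to $\F^T$ of a vector $a$ and of a subspace $U$.

\begin{lemma} \label{lemma:Edmonds}
    Let $U \subset \F^S$ be a subspace with $\dim (U \cap \F^T) \leq |T|/2$ for all $T \subset S$.
    Then there is a partition $S = A \sqcup B$, with empty parts allowed, such that both projections $U \to \F^A$ and $U \to \F^B$ are injective.
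\end{lemma}

\begin{proof}
    The base packing theorem of Edmonds \cite{Edmonds1965} states that a matroid on $S$ has two disjoint bases if and only if $|T| \geq 2(\rk S - \rk (S \setminus T))$ for all $T \subset S$.
    Apply it to the matroid of the coordinate functions on $U$.
    Here $\rk T = \dim U|_T$, so that $\rk S - \rk(S \setminus T) = \dim (U \cap \F^T)$.
    Take $A$ to be one of the two bases and $B$ to be its complement.
\end{proof}

The assumption $p \neq q$ is used only through the next lemma.

\begin{lemma} \label{lemma:matrix}
    For every prime $p$, there is a $\{0,1\}$-matrix $D$, with no zero row or column and with fewer than $12 \lfloor \log p \rfloor$ nonzero entries, whose kernel is nonzero over $\Z_p$ and zero over $\Z_q$ for every prime $q \neq p$.
\end{lemma}

\begin{proof}
    Let $d = \lfloor \log p \rfloor$, and let $1\epsilon_1 \cdots \epsilon_d$ be the binary expansion of $p$.
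    Let $D$ be the coefficient matrix of the system
    \begin{gather*}
        x_0+u=0, \qquad x_d=0, \\
        x_{i-1}+y_i=0, \qquad x_{i-1}+z_i=0, \qquad x_i+y_i+z_i+\epsilon_i u=0 \qquad (1 \leq i \leq d).
    \end{gather*}
    It has at most $8d+3<12d$ nonzero entries.
    The equations other than $x_d=0$ determine all the unknowns from a free choice of $x_0$, and they give $x_i = 2x_{i-1}+\epsilon_i x_0$.
    The remaining equation then reads $px_0=0$.
\end{proof}

\section{From complexes to flag polytopal spheres} \label{sec:spheres}

\subsection{Flag complexes with the same colorings}
The following lemma is a case of the sparse incomparability lemma; see Feder and Vardi \cite{FV1998}.
We include the usual random construction, which goes back to Erd\H{o}s.

\begin{lemma} \label{lemma:sparse}
    Let $X$ be a finite simplicial complex all of whose facets have $t \geq 2$ vertices, and let $Q$ be a positive integer.
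    There is a finite flag complex $L$, with arbitrarily many vertices, such that:
    \begin{enumerate}
        \item there is a nondegenerate map $L \to X$;
        \item if $L$ has a nondegenerate map to a complex $Y$ with at most $Q$ vertices, then so does $X$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $I$ be the vertex set of $X$ and $M$ a large integer.
    A \emph{candidate} is a $t$-subset of $I \times [M]$ which projects onto a facet of $X$.
    Select each candidate independently with probability $M^{5/4-t}$.

    A \emph{box} is a set $\bigcup_{i \in \sigma} \{i\} \times J_i$, where $\sigma$ is a facet of $X$ and $J_i \subset [M]$ has at least $M/Q$ elements.
    The expected number of selected candidates in a box is at least $M^{5/4}/Q^t$, and there are $2^{O(M)}$ boxes.
    By the Chernoff bound, with probability tending to $1$ as $M \to \infty$, every box contains at least $M$ selected candidates.

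    A \emph{short cycle} is a set of $j \in \{2,3\}$ selected candidates whose union has at most $j(t-1)$ elements.
    For each $j$, their expected number is $O(M^{j(t-1)} M^{j(5/4-t)}) = O(M^{3/4})$.
    Hence there is a selection with fewer than $M$ short cycles and at least $M$ selected candidates in every box.
    Discard one member of each short cycle.
    Let $L$ be the complex with vertex set $I \times [M]$ generated by the surviving candidates.
    Every box contains a surviving candidate, and the projection to $I$ proves (1).

    Two surviving candidates share at most one vertex, so each edge of $L$ lies in exactly one of them.
    Three pairwise adjacent vertices lie in a common surviving candidate, since otherwise the candidates containing the three edges would form a short cycle.
    Therefore, a set of at least two pairwise adjacent vertices lies in the candidate containing any one of its edges, and $L$ is flag.

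    Finally, let $f \colon L \to Y$ be as in (2), and let $g(i)$ be a most frequent value of $f$ on $\{i\} \times [M]$.
    For a facet $\sigma$ of $X$, the pairs $(i,x)$ with $i \in \sigma$ and $f(i,x)=g(i)$ form a box.
    It contains a surviving candidate, so $g$ maps $\sigma$ bijectively onto a face of $Y$.
\end{proof}

\subsection{Extending a coloring to a sphere}
The first half of the next proof is toric resolution of singularities at one prime.
It was used in this setting, for $q=2$ and $k=n$, by Choi and Jang \cite[Section~2]{CJ2026}; see also \cite{BS2026} for a related extension by truncations.
We use the fact that stellar subdivisions preserve polytopality \cite{ES1974}.

\begin{lemma} \label{lemma:extension}
    Let $4 \leq n \leq k$ and let $q$ be a prime.
    Let $L$ be a finite flag complex with more than $n$ vertices whose faces have at most $n/2$ vertices.
    Then every $\Z_q^k$-coloring of $L$ extends to a flag polytopal $(n-1)$-sphere containing $L$ as a subcomplex.
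\end{lemma}

\begin{proof}
    Start with the boundary complex of a cyclic $n$-polytope on the vertex set of $L$.
    It contains $L$, because every set of at most $n/2$ vertices is a face \cite{Ziegler1995}.
    Choose a lift $x_i \in \Z^k$ of the color of each vertex $i$.
    For a facet $\sigma$, let $d(\sigma)$ be the absolute value of the determinant formed by the first $n$ coordinates of the vectors $x_i$, $i \in \sigma$.
    A nonzero polynomial does not vanish on a whole coset of a lattice of full rank, so we can choose the lifts such that $d(\sigma) \neq 0$ for all $\sigma$.

    Suppose that the vectors on some face are dependent modulo $q$.
    Then there are a nonempty face $\tau$ and integers $0<c_i<q$ such that $x = \frac{1}{q}\sum_{i \in \tau} c_i x_i$ is integral.
    Perform the stellar subdivision at $\tau$, and assign $x$ to the new vertex.
    If $\tau$ is a vertex, this only changes its vector.
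    Since $\tau \notin L$, the subcomplex $L$ and its vectors are not affected.
    A facet $\sigma \supset \tau$ is replaced by at most $n$ facets, on which $d$ takes the positive integer values $c_i d(\sigma)/q < d(\sigma)$.
    Hence $\sum_\sigma (n+1)^{d(\sigma)}$ decreases.
    After finitely many steps, we reach a polytopal sphere $K' \supset L$ on which the vectors reduce to a $\Z_q^k$-coloring.

    Next, perform the stellar subdivisions at all faces $\tau$ of $K'$ not in $L$, in order of decreasing dimension.
    Give the new vertex $b_\tau$ the sum of the colors of the vertices of $\tau$.
    Each step yields a coloring again.
    The resulting polytopal sphere $K$ is the barycentric subdivision of $K'$ relative to $L$.
    Its faces are the sets
    $$
        \sigma \cup \{b_{\tau_1}, \ldots, b_{\tau_j}\}, \quad \text{where } j \geq 0, \ \sigma \in L, \ \tau_1, \ldots, \tau_j \notin L, \text{ and } \sigma \subsetneq \tau_1 \subsetneq \dots \subsetneq \tau_j.
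    $$
    Consider a set of pairwise adjacent vertices of $K$.
    Those belonging to $L$ are pairwise adjacent in $L$, so they form a face $\sigma$ of $L$.
    The others correspond to pairwise comparable faces, each of which contains $\sigma$.
    Hence the set is a face, and $K$ is flag.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}
In this section, we take Theorem~\ref{thm:universal} for granted.

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
    Let $X$ be the subcomplex of $X(\Z_q^k)$ formed by the faces with at most $\lfloor n/2 \rfloor$ vertices.
    Apply Lemma~\ref{lemma:sparse} with $Q=q^{nk}$ to obtain a flag complex $L$ with more than $n$ vertices.
    The nondegenerate map $L \to X$ is a $\Z_q^k$-coloring.
    By Lemma~\ref{lemma:extension}, it extends to a flag polytopal $(n-1)$-sphere $K \supset L$.
    Thus $r_q(K) \leq k$.

    Suppose that $K$ has a $\Z_p^r$-coloring, where $p$ is any prime and $p^r \leq Q$.
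    By restricting it to $L$ and using Lemma~\ref{lemma:sparse}~(2), we obtain a $\Z_p^r$-coloring of $X$.
    If $p=q$, then this coloring sends representatives of distinct lines of $\Z_q^k$ to vectors spanning distinct lines of $\Z_q^r$, so $r \geq k$.
    If $p \neq q$, then we extend it by $0 \mapsto 0$, and Theorem~\ref{thm:universal} gives the asserted bound on $r$.
    When $p^r>Q$, we have $r > nk \log q/\log p$, and both bounds hold trivially.
\end{proof}

We can now prove the theorem announced in the introduction.
\main*

\begin{proof}
    (1) Let $H$ be the given subgroup.
    It is the kernel of a homomorphism $\Z_2^m \to \Z_2^k$, which is defined by a coloring $\lambda^\R$ since $H$ acts freely.
    Let $\lambda$ be the $\Z^r$-coloring provided by Theorem~\ref{thm:upper}, and let $T$ be the identity component of the kernel of the associated homomorphism $T^m \to T^r$.
    Then $T$ acts freely on $\cZ_K$, and $\dim T \geq m-nk$.
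    The subgroup $T \cap \{\pm 1\}^m$ lies in the kernel of the mod~$2$ reduction of $\lambda$, and hence in $H$.

    (2) Let $K$ be given by Theorem~\ref{thm:primes} with $q=2$.
    Since $3000\,(\log 3)^2 < 10^4$, we have $r(K) \geq r_3(K) \geq 10^{-4}nk$.
    The statement follows from \eqref{eq:colorings}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
    The bounds for polytopal spheres and the upper bound for $\Delta_n$ are the case $k=n$ of Theorem~\ref{thm:main}.
    The sphere $K$ of part (2) has a nondegenerate map to $X(\Z_2^n)$, so $r(X(\Z_2^n)) \geq r(K)$.
    This gives the lower bound for $\Delta_n$.
    An arbitrary complex satisfies $\dim K+1 \leq r_2(K)$, so $r(K) \leq r_2(K)^2$ by Theorem~\ref{thm:upper} and Remark~\ref{rmk:small}.
    The spheres of part (2) with $k=n \to \infty$ rule out any smaller exponent.
\end{proof}

\begin{remark}
    Let $\R\cZ_K/H$ be a small cover of dimension $n \geq 4$.
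    A subgroup $H' \subset H$ defines a regular covering $\R\cZ_K/H' \to \R\cZ_K/H$.
    If $H'$ is induced by a freely acting subtorus $T$, then the covering space is the real part of the partial quotient $\cZ_K/T$.
    By Theorem~\ref{thm:main}, there is always such a covering of degree at most $2^{n^2-n}$, whatever the number of vertices.
    On the other hand, there are small covers over flag polytopes for which every such covering has degree at least $2^{10^{-4}n^2-n}$.
    By Theorem~\ref{thm:primes}, the same polytopes have no mod~$p$ characteristic map for any odd prime $p<2^{\sqrt{n/3000}}$.
\end{remark}

\section{The lower bound for universal complexes} \label{sec:universal}
It remains to prove Theorem~\ref{thm:universal}.
Fix distinct primes $p$ and $q$, put
$$
    V=\Z_q^k, \qquad G=\Z_p^r, \qquad h=12\lfloor \log p \rfloor,
$$
and let $\varphi \colon V \to G$ be an arbitrary map.
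We shall prove the following statement.

\begin{proposition} \label{prop:relation}
    Let $N$ be a positive integer with $k \geq 24hN$ and $|G| \leq q^{Nk/5}$.
    Then there is a linearly independent family of at most $hN$ vectors of $V$ whose images under $\varphi$ are linearly dependent.
\end{proposition}

For a finite set $S$, a tuple $v=(v_i)_{i \in S} \in V^S$, and $a \in \Z_q^S$, we write
$$
    \Phi(v) = \sum_{i \in S} \varphi(v_i) \in G \quad \text{and} \quad a \cdot v = \sum_{i \in S} a_i v_i \in V.
$$
The span of the entries of $v$ is denoted by $\spn{v}$, and the subtuple indexed by $T \subset S$ by $v_T$.
A random tuple is always uniformly distributed.

\subsection{Popular vectors and cores}
For $s \geq 0$ and $y \in G$, let $\cF_s(y) = \{w \in V^s \mid \Phi(w)=y\}$.
If this fiber is nonempty, we define two sets of \emph{popular vectors} by
$$
    \cP_s(y) = \bigl\{ u \in V \bigm| \Pr[u \in \spn{w}] \geq q^{-k/4} \bigr\}
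    \quad \text{and} \quad
    \cP^+_s(y) = \bigl\{ u \in V \bigm| \Pr[u \in \spn{w}] \geq q^{-k/2} \bigr\},
$$
where $w$ is a random element of $\cF_s(y)$.
Each span has at most $q^s$ elements, so
\begin{equation} \label{eq:lists}
    |\cP_s(y)| \leq q^{s+k/4} \quad \text{and} \quad |\cP^+_s(y)| \leq q^{s+k/2}.
\end{equation}
For $v \in V^S$, define two subspaces of $\Z_q^S$ by
$$
    W(v) = \operatorname{span} \{ a \mid a \cdot v \in \cP_{|S|}(\Phi(v)) \}
    \quad \text{and} \quad
    W^+(v) = \operatorname{span} \{ a \mid a \cdot v \in \cP^+_{|S|}(\Phi(v)) \}.
$$
These definitions are compatible with relabeling the indices.
The \emph{core} of $v$ is the subspace
$$
    C(v) = \{ a \cdot v \mid a \in W(v) \} \subset \spn{v}.
$$
It contains every vector of $\cP_{|S|}(\Phi(v))$ that lies in $\spn{v}$.

The two thresholds are needed in order to pass to subtuples.

\begin{lemma}[Restriction] \label{lemma:restriction}
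    Let $T \subset S$ and $s=|S|$.
    A random $v \in V^S$ satisfies $W(v)|_T \subset W^+(v_T)$ with probability at least $1-q^{2s-k/4}$.
\end{lemma}

\begin{proof}
    Condition on $v_{S \setminus T}$ and on $y'=\Phi(v_T)$.
    Then $y=\Phi(v)$ is fixed, and $v_T$ is uniformly distributed on $\cF_{|T|}(y')$.
    By \eqref{eq:lists}, the fixed set $Z = \cP_s(y)+\spn{v_{S \setminus T}}$ has at most $q^{2s+k/4}$ elements.
    A vector outside $\cP^+_{|T|}(y')$ lies in $\spn{v_T}$ with probability less than $q^{-k/2}$.
    Hence, with probability at least $1-q^{2s-k/4}$,
    $$
        Z \cap \spn{v_T} \subset \cP^+_{|T|}(y').
    $$
    Suppose that this holds.
    If $a \cdot v \in \cP_s(y)$, then $a|_T \cdot v_T = a \cdot v - a|_{S \setminus T} \cdot v_{S \setminus T}$ lies in $Z \cap \spn{v_T}$, and so $a|_T \in W^+(v_T)$.
    Such vectors $a$ span $W(v)$.
\end{proof}

Let $s \leq \ell$.
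We call $v \in V^s$ \emph{$\ell$-replaceable} if, for every subspace $E \subset V$ with $\dim E \leq \ell-s$ and $E \cap C(v)=0$, there is a linearly independent tuple $w \in V^s$ such that
$$
    \Phi(w)=\Phi(v) \quad \text{and} \quad E \cap \spn{w}=0.
$$
Thus a replaceable tuple can be moved, within its fiber, away from any small subspace that avoids its core.

\begin{lemma}[Replacement] \label{lemma:replacement}
    The probability that a random $v \in V^s$ is linearly independent but not $\ell$-replaceable is at most $q^{2\ell-k/4}$.
\end{lemma}

\begin{proof}
    Fix a nonempty fiber $\cF=\cF_s(y)$, and let $\cB$ be the set of its linearly independent members that are not $\ell$-replaceable.
    For each $v \in \cB$, choose a subspace $E(v)$ that witnesses this.
    Then $\dim E(v) \leq \ell-s$ and $E(v) \cap C(v)=0$, while $E(v) \cap \spn{w} \neq 0$ for all $w \in \cB$.
    Put
    $$
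        \cB(v) = \{ w \in \cB \mid E(v) \cap C(w)=0 \},
    $$
    so that $v \in \cB(v)$.
    If $w \in \cB(v)$, then a nonzero vector of $E(v) \cap \spn{w}$ is not in $C(w)$, and hence not in $\cP_s(y)$.
    There are at most $q^\ell$ vectors in $E(v) \setminus \cP_s(y)$, and each lies in the span of fewer than $q^{-k/4}|\cF|$ members of $\cF$.
    Therefore $|\cB(v)| \leq q^{\ell-k/4}|\cF|$.

    Choose $v^1, v^2, \ldots$ with $v^j \in \cB \setminus \bigcup_{i<j} \cB(v^i)$ until $\cB$ is covered.
    Then $E(v^i) \cap C(v^j) \neq 0$ for $i<j$.
    By Lemma~\ref{lemma:two families}, at most $2^\ell$ tuples are chosen.
    Hence $|\cB| \leq q^{2\ell-k/4}|\cF|$, and we sum over the fibers.
\end{proof}

\subsection{Balanced pairs}
Let $A$ and $B$ be disjoint finite sets and $v \in V^{A \cup B}$.
We call the pair $(v_A, v_B)$ \emph{balanced} if both projections $W^+(v) \to \Z_q^A$ and $W^+(v) \to \Z_q^B$ are injective.
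The next lemma is the only place where the size of $G$ matters.
Its proof recovers a tuple piece by piece from its sum, in the spirit of the encoding arguments for linear sketches in \cite{KNPWWY2017}.

\begin{lemma} \label{lemma:balanced}
    Let $N$ be a positive integer with $k \geq 96N$ and $|G| \leq q^{Nk/5}$.
    Then there are integers $\alpha, \beta \geq 0$ with $1 \leq \alpha+\beta \leq N$ such that a random pair in $V^\alpha \times V^\beta$ is balanced with probability at least $4^{-N}$.
\end{lemma}

\begin{proof}
    To each $v \in V^N$, we attach sets $S_i \subset [N]$ and subspaces $U_i \subset \Z_q^{S_i}$, starting with $S_0=[N]$ and $U_0=W^+(v)$.
    Suppose that there is a subset $T_i \subset S_i$ with
    $$
        \delta_i \coloneqq \dim (U_i \cap \Z_q^{T_i}) > |T_i|/2.
    $$
    Then we take the first such subset in a fixed ordering of the subsets of $[N]$, and put
    $$
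        S_{i+1} = S_i \setminus T_i \quad \text{and} \quad U_{i+1} = U_i|_{S_{i+1}} + W^+(v_{S_{i+1}}).
    $$
    Otherwise, we stop.
    Each $T_i$ is nonempty, so the process stops at some stage $j \leq N$.
    If $S_j \neq \varnothing$, then Lemma~\ref{lemma:Edmonds} applied to $U_j \supset W^+(v_{S_j})$ gives a partition $S_j = A \sqcup B$ such that $(v_A, v_B)$ is balanced.
    If $S_j=\varnothing$, we call $v$ \emph{exceptional}.
    We claim that at most a quarter of all tuples are exceptional.

    Let $v$ be exceptional.
    Put $e_0 = \dim U_0$ and $e_i = \dim U_i - \dim U_{i-1}|_{S_i}$ for $1 \leq i \leq j$.
    We have $\dim U_{i+1} = \dim U_i - \delta_i + e_{i+1}$, $U_j=0$, and $e_j=0$.
    Since the sets $T_i$ partition $[N]$, it follows that
    $$
        e \coloneqq \sum_{i<j} e_i = \sum_{i<j} \delta_i > N/2.
    $$
    At each stage $i<j$, choose $e_i$ vectors $a \in \Z_q^{S_i}$ with
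    \begin{equation} \label{eq:new}
        a \cdot v_{S_i} \in \cP^+_{|S_i|}(\Phi(v_{S_i}))
    \end{equation}
    which span $U_i$ together with $U_{i-1}|_{S_i}$, where $U_{-1}=0$.
    The list of these $e$ vectors, each marked with its stage, is the \emph{record} of $v$.
    The record determines all $S_i$, $T_i$ and $U_i$, and there are at most $(Nq^N)^e$ records of length $e$.

    We count the exceptional tuples with a given record and a given sum $\Phi(v)$ by revealing $v_{T_0}, v_{T_1}, \ldots$ in turn.
    Suppose that, at the beginning of stage $i$, we know $v_{[N] \setminus S_i}$ and, if $i \geq 1$, the values $a \cdot v_{S_{i-1}}$ for all $a \in U_{i-1}$.
    By subtraction, we know $\Phi(v_{S_i})$ and the values $a \cdot v_{S_i}$ for all $a \in U_{i-1}|_{S_i}$.
    By \eqref{eq:lists} and \eqref{eq:new}, there are at most $q^{N+k/2}$ possible values of $a \cdot v_{S_i}$ for each of the $e_i$ recorded vectors of this stage.
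    Once these are chosen, we know $a \cdot v_{S_i}$ for all $a \in U_i$.
    In particular, $\delta_i$ independent linear combinations of the entries of $v_{T_i}$ are prescribed, which leaves $q^{k(|T_i|-\delta_i)}$ choices for $v_{T_i}$.
    Altogether, there are at most $q^{e(N+k/2)} q^{k(N-e)}$ such tuples.

    Summing over the values of $\Phi(v)$ and over the records, we find that the proportion of exceptional tuples is at most
    $$
        |G| \sum_{e>N/2} \bigl( Nq^{2N-k/2} \bigr)^e.
    $$
    Since $k \geq 96N$, we have $Nq^{2N-k/2} \leq q^{3N-k/2} \leq q^{-2k/5-6}$.
    Hence the proportion is at most $2|G|\, q^{-Nk/5-3N} \leq 1/4$, as claimed.

    There are fewer than $3^N$ pairs $(A,B)$ of disjoint subsets of $[N]$ with $A \cup B \neq \varnothing$.
    For one of them, $(v_A,v_B)$ is therefore balanced with probability at least $\frac{3}{4} \cdot 3^{-N} \geq 4^{-N}$.
    Take $\alpha=|A|$ and $\beta=|B|$.
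\end{proof}

\subsection{Construction of the relation}

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
    Let $D=(d_{ij})$ be the matrix of Lemma~\ref{lemma:matrix}.
    Suppose that it has $\nu$ rows, $\mu$ columns and $\omega$ nonzero entries, so that $\mu, \nu \leq \omega < h$.
    Let $\alpha$ and $\beta$ be given by Lemma~\ref{lemma:balanced}.
    Take disjoint sets $A, B_1, \ldots, B_\nu$ with $|A|=\alpha$ and $|B_i|=\beta$, and let $S$ be their union.
    For $1 \leq j \leq \mu$, put
    $$
        S_j = A \cup \bigcup_{i \colon d_{ij}=1} B_i.
    $$
    Each $S_j$ is nonempty, because $\alpha+\beta \geq 1$ and $D$ has no zero column.
    With $\ell=hN$, we have $|S| \leq \ell$ and
    \begin{equation} \label{eq:size}
        |A| + \sum_{j=1}^{\mu} |S_j| = (\mu+1)\alpha + \omega\beta \leq \ell.
    \end{equation}

    \medskip
    \noindent\textbf{Step 1: Choice of a tuple.}
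    We claim that some $v \in V^S$ has the following properties:
    \begin{enumerate}
        \item[(a)] the pair $(v_A, v_{B_i})$ is balanced for every $i$;
        \item[(b)] $v$ is linearly independent;
        \item[(c)] $W(v_{S_j})|_{A \cup B_i} \subset W^+(v_{A \cup B_i})$ whenever $d_{ij}=1$;
        \item[(d)] $v_{S_j}$ is $\ell$-replaceable for every $j$.
    \end{enumerate}
    Choose $v$ at random.
    Given $v_A$, the $\nu$ events in (a) are independent and have equal probabilities.
    By Jensen's inequality and Lemma~\ref{lemma:balanced}, (a) holds with probability at least $4^{-\nu N} \geq q^{-2\ell}$.

    Property (b) fails with probability at most $q^{\ell-k}$.
    By Lemma~\ref{lemma:restriction}, (c) fails with probability at most $\omega q^{2\ell-k/4}$.
    By Lemma~\ref{lemma:replacement}, the probability that (b) holds and (d) fails is at most $\mu q^{2\ell-k/4}$.
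    Since $k \geq 24\ell$, the sum of these three bounds is at most $2h\,q^{-4\ell} < q^{-2\ell}$.
    This proves the claim, and we fix such a tuple $v$.

    \medskip
    \noindent\textbf{Step 2: The cores are independent.}
    We show that the sum
    \begin{equation} \label{eq:direct}
        \spn{v_A} + C(v_{S_1}) + \dots + C(v_{S_\mu})
    \end{equation}
    is direct.
    Let $a^j \in W(v_{S_j}) \subset \Z_q^S$ be vectors with $\sum_j a^j \cdot v \in \spn{v_A}$.
    It suffices to prove that every $a^j$ is zero.

    Fix $i$.
    By (b), the vector $\sum_j a^j$ vanishes on $B_i$.
    If $d_{ij}=0$, then $a^j$ itself vanishes on $B_i$.
    Hence $\sum_j d_{ij}a^j$ vanishes on $B_i$.
    By (c), the restriction of this last vector to $A \cup B_i$ lies in $W^+(v_{A \cup B_i})$, so it is zero by (a).
    We have shown that
    $$
        \sum_{j=1}^{\mu} d_{ij}\, a^j|_A = 0 \quad \text{for every } i.
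    $$
    The kernel of $D$ over $\Z_q$ is zero, so $a^j|_A=0$ for all $j$.
    Now let $d_{ij}=1$.
    The restriction of $a^j$ to $A \cup B_i$ lies in $W^+(v_{A \cup B_i})$ and vanishes on $A$, so it is zero by (a).
    Thus $a^j=0$.

    \medskip
    \noindent\textbf{Step 3: Replacement of the tuples.}
    We construct linearly independent tuples $w^j \in V^{S_j}$ with $\Phi(w^j)=\Phi(v_{S_j})$, one after another, in such a way that \eqref{eq:direct} remains direct each time $C(v_{S_j})$ is replaced by $\spn{w^j}$.
    Suppose that $w^1, \ldots, w^{j-1}$ have been constructed, and put
    $$
        E = \spn{v_A} \oplus \bigoplus_{j'<j} \spn{w^{j'}} \oplus \bigoplus_{j'>j} C(v_{S_{j'}}).
    $$
    Then $E \cap C(v_{S_j})=0$, and $\dim E \leq \ell-|S_j|$ by \eqref{eq:size}.
    Hence (d) provides $w^j$.

    At the end, the entries of $v_A, w^1, \ldots, w^\mu$ form a linearly independent family of at most $\ell$ vectors.
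    Let $(c_1, \ldots, c_\mu)$ be a nonzero element of the kernel of $D$ over $\Z_p$.
    In $G$, we have
    $$
        \sum_j c_j \Phi(w^j) - \Bigl(\sum_j c_j\Bigr) \Phi(v_A)
        = \sum_j c_j \bigl( \Phi(v_{S_j}) - \Phi(v_A) \bigr)
        = \sum_i \Bigl( \sum_j d_{ij}c_j \Bigr) \Phi(v_{B_i}) = 0.
    $$
    Some $c_j$ is nonzero, and every $S_j$ is nonempty.
    This is therefore a nontrivial linear relation among the images of the family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
    Put $N=\lfloor n/(24h) \rfloor$.
    Suppose first that $N \geq 1$.
    Then $k \geq 24hN$ and $hN \leq n/2$, so Proposition~\ref{prop:relation} and the hypothesis on $\varphi$ force $|G|>q^{Nk/5}$.
    Since $N \geq n/(48h)$, we obtain
    \begin{equation} \label{eq:final}
        p^r \geq q^{nk/(240h)}.
    \end{equation}
    If $N=0$, then $nk/(240h) < k/10 \leq k-1$.
    As $n \geq 4$, the map $\varphi$ is injective on a set of representatives of the lines of $V$, and there are at least $q^{k-1}$ lines.
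    Hence \eqref{eq:final} holds in this case too.
    Taking logarithms and using $240h \leq 2880 \log p$ completes the proof.
\end{proof}

\end{document}
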